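\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A molecule and a half--infinite plate]{On the interaction between a molecule and a half--infinite plate without a binding condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a neutral molecule with fixed nuclei at a large distance $r$ from a conducting or dielectric half--space. Anapolitanos, Badalyan and Hundertmark proved that the interaction energy obeys the van der Waals law $W\sim -Cr^{-3}$ under a binding condition, which they expected to hold for every molecule. We determine the asymptotics of $W$ with no hypothesis on the molecule. Either $W$ has a complete expansion in powers of $1/r$ starting at $r^{-3}$, or the molecule loses electrons to the surface and $W=-a/r+\cO(r^{-3/2})$, where $a>0$ is given by a classical problem for point charges in the plane. We then show that the second case occurs for every plate, so that the expectation is false. To this end we construct neutral molecules, made of protons and electrons, with arbitrarily small ionization energy. The construction uses Liang's recent theorem that helium does not bind a third electron.
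\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A neutral molecule in front of an uncharged wall is attracted by the mirror image of its own fluctuating dipole. Since the work of Lennard-Jones \cite{LJ} it has been a standard part of surface physics that, without retardation, the energy of this attraction decays like the third power of the distance.

The rigorous theory of van der Waals forces began with pairs of atoms. J.~D.~Morgan and B.~Simon \cite{MS} obtained an asymptotic series for the interaction energy. E.~H.~Lieb and W.~E.~Thirring \cite{LT} proved an attractive upper bound for general Coulomb systems, and I.~Anapolitanos and I.~M.~Sigal \cite{AS} identified the leading term for systems of atoms, assuming among other things that neutral atoms are energetically preferred to ions. The problem of a molecule and a plate was treated by I.~Anapolitanos, M.~Badalyan and D.~Hundertmark \cite{ABH}. They proved the $r^{-3}$ law under a binding condition, which says that it costs energy to move electrons from the molecule to the surface of a distant plate. They verified this condition for hydrogen and helium atoms and expected it to hold in general. They also sketched a proof that, should it fail, the interaction energy lies between two negative multiples of $1/r$.

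The binding condition is a lower bound on ionization energies. For atoms, a positive lower bound independent of the nuclear charge was recently announced in \cite{OA1}. In another recent development, H.~Liang \cite{Liang} proved that helium has zero electron affinity. For molecules, S.~Di~Marino, M.~Lewin and L.~Nenna \cite{DLN} showed that distant nuclei of small fractional charge can violate a different expected property, the convexity of the energy in the number of electrons. We know of no earlier result which decides the binding condition for general molecules.

In this article we remove the binding condition from the main theorem of \cite{ABH}, and we show that it is false in general. We find the leading term of the interaction energy for every molecule, and expand it to all orders when the condition holds. For every plate we then construct a neutral molecule, with integer nuclear charges, whose interaction energy is of order $1/r$.

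Section \ref{s:model} contains the model and the results. In Section \ref{s:prep} we collect known facts and a perturbation lemma, and in Section \ref{s:asy} we prove the asymptotic formulas. In Section \ref{s:block} we construct a polar molecule whose energies are close to those of two helium atoms. Many copies of it are assembled into the counterexample in Section \ref{s:ex}. An estimate for helium with four electrons is proved in Appendix \ref{s:app}.

\section{Modeling of the problem and main results}\label{s:model}

\subsection{The Hamiltonian}
We use the model and the units of \cite{ABH}. The nuclei sit at distinct points $y_1,\dots,y_M$ and have positive integer charges $Z_1,\dots,Z_M$. We set $N=\sum Z_k$ and choose the origin so that $\sum Z_ky_k=0$. The operator
\[
H_n=\sum_{i=1}^n\Big(-\Delta_{x_i}-\sum_{k=1}^M\frac{Z_k}{|x_i-y_k|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}
\]
acts on $\bigwedge^nL^2(\R^3;\mathbb C^2)$. Let $E_n=\inf\sigma(H_n)$ and $E_0=0$. In these units the hydrogen atom has energy $-1/4$.

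The plate occupies $\{x\cdot v\ge r\}$, where $|v|=1$, and the mirror image of $x$ is $\tilde x=x+2(r-x\cdot v)v$. Throughout, charge distributions count electrons positively and nuclei negatively. The Hamiltonian of the full system is
\[
H(r,v)=H_N+\frac\beta2 I,\qquad I=-\iint\frac{d\nu(x)\,d\nu(y)}{|x-\tilde y|},\qquad \nu=\sum_{i=1}^N\delta_{x_i}-\sum_{k=1}^MZ_k\delta_{y_k}.
\]
Here $\beta\in(0,1]$ describes the plate, and $\beta=1$ is the perfect conductor. The form domain consists of the antisymmetric $H^1_0$ functions of $N$ electrons in $\{x\cdot v<r\}$. The form is closed and bounded below by Hardy's inequality, see \cite{ABH}. We write $E(r,v)=\inf\sigma(H(r,v))$.

Since $\nu$ has total mass zero, Taylor expansion in $1/r$ gives
\begin{equation}\label{taylor}
\frac\beta2I\sim\sum_{n\ge3}r^{-n}V_n,\qquad V_3=-\frac\beta{16}\Big(\big(\textstyle\sum_ix_i\cdot v\big)^2+\big|\sum_ix_i\big|^2\Big),
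\end{equation}
where the $V_n$ are real polynomials.

\subsection{The binding condition}
An electron at distance $z$ from the plate feels the potential $-\beta/(4z)$ of its own image. The Dirichlet operator $h_\beta=-\partial_z^2-\beta/(4z)$ on $(0,\infty)$ has the isolated lowest eigenvalue $-\beta^2/64$, with eigenfunction $ze^{-\beta z/8}$. We therefore define
\[
\Sigma_k=E_{N-k}-\frac{k\beta^2}{64},\qquad \Sigma=\min_{0\le k\le N}\Sigma_k,\qquad k_*=\max\{k:\Sigma_k=\Sigma\}.
\]
The binding condition of \cite{ABH} is the statement $k_*=0$. The interaction energy is
\[
W(r,v)=E(r,v)-\Sigma .
\]
Theorem \ref{main} shows in particular that $\Sigma=\lim_{r\to\infty}E(r,v)$, so this agrees with the definition in \cite{ABH}.

\subsection{The main results}
Let $P$ be the projection onto the ground state space of $H_N$, which may have any dimension, and let $\beta C(v)>0$ be the largest eigenvalue of $-PV_3P$. For $u_1,\dots,u_k\in\R^2$ put
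\[
F_k(u)=\sum_{i=1}^k\frac{k}{\sqrt{1+|u_i|^2}}-\sum_{i<j}\frac1{|u_i-u_j|},\qquad T_k=\sup F_k,\qquad a_k=\frac{\beta k^2}4+(1-\beta)T_k .
\]
Thus $T_1=1$, and we set $a_0=0$.

\begin{Theorem}\label{main}
Consider any neutral molecule, any $\beta\in(0,1]$ and any unit vector $v$, and let $r\to\infty$.

(a) If $k_*=0$, there are numbers $c_n(v)$, with $c_3(v)=-\beta C(v)$, such that for every $m\geq 3$
\[
W(r,v)=\sum_{n=3}^m\frac{c_n(v)}{r^n}+\cO(r^{-m-1}).
\]
Up to $\cO(r^{-6})$, $W(r,v)$ is the lowest eigenvalue of $P(r^{-3}V_3+r^{-4}V_4+r^{-5}V_5)P$ on $\operatorname{Ran}P$.

(b) If $k_*\ge1$, then
\[
W(r,v)=-\frac{a_{k_*}}r+\cO(r^{-3/2}).
\]
For $\beta=1$ the remainder is $\cO(r^{-2})$.
\end{Theorem}

The first term of $a_k$ is the attraction of the ion to its image. The second appears because a dielectric screens the ion only partly, so that the lost electrons gather on the surface at a distance of order $r$ from it. The exponent $3/2$ is optimal, see Remark \ref{sharp}.

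\begin{Theorem}\label{small}
For every $\varepsilon>0$ there is a neutral molecule, all of whose nuclei are protons, such that
\[
E_{N-1}-E_N<\varepsilon\qquad\text{and}\qquad E_{N-1-k}-E_{N-1}>\frac k{32}-\varepsilon\quad(1\le k\le N-1).
\]
\end{Theorem}

For $\varepsilon<\beta^2/64$ these inequalities say that $\Sigma_1$ is smaller than every other $\Sigma_k$. Hence $k_*=1$, and we obtain the following.

\begin{Corollary}\label{cor}
For every $\beta\in(0,1]$ there is a neutral molecule of protons and electrons which violates the binding condition and satisfies, for all $v$,
\[
W(r,v)=-\Big(1-\frac{3\beta}4\Big)\frac1r+\cO(r^{-3/2}).
\]
\end{Corollary}

\begin{Remark}
As in \cite{ABH}, the positions of the nuclei are arbitrary. Our molecules are very large and are not claimed to be in mechanical equilibrium. We do not decide the binding condition for equilibrium geometries, nor for all atoms when $\beta=1$.
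\end{Remark}

\begin{Remark}
According to the preprints \cite{OA1,OA2}, which we use nowhere else, atoms behave differently. Let $I_k=E_{Z-k}-E_Z$ for the atom of charge $Z$. These papers state that $I_1\ge c>0$, and that $I_m/m^{7/3}$ has a positive limit as $m\to\infty$, $Z/m\to\infty$. Since $I_k\ge I_{\lfloor\sqrt k\rfloor}\ge I_1$, it follows that $\inf_{Z,k}I_k/k>0$. So for sufficiently small $\beta$ all atoms fall under case (a). By Corollary \ref{cor} there is no such $\beta$ for molecules.
\end{Remark}

The proof of Theorem \ref{main} uses the localization of \cite{ABH} and approximate eigenfunctions in the spirit of \cite{MS}. The possibility of an expansion to all orders for hydrogen was pointed out in \cite{ABH}.

Theorem \ref{small} rests on the classical fact that a dipole layer lowers the work function of a solid. We surround one hydrogen atom by a dilute cloud of polar blocks, which raises the potential energy of its electron by $1/4$. The electron must then find no other place to bind, so the blocks must have almost no electron affinity. This is where Liang's theorem enters. We make a helium-like system polar by splitting each helium nucleus into two protons. To see that the resulting quadrupole moment is not zero, we continue it analytically to two distant hydrogen atoms, where its sign can be computed.

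\section{Basic properties and a perturbation lemma}\label{s:prep}

\subsection{Known results}
Let $\mathcal D$ be the space of functions whose products with all polynomials lie in $H^2$. We use the following facts.
\begin{enumerate}
\item[(K1)] $\inf\sigma_{\rm ess}(H_n)=E_{n-1}$, and $E_n<E_{n-1}$ for $1\le n\le N$ (the HVZ and Zhislin theorems). If $N\geq2$, the ground state of $H_2$ is unique. It is a positive symmetric function times the spin singlet. See \cite{RS,Zh}.
\item[(K2)] If $E_n<E_{n-1}$, the ground states of $H_n$ lie in $\mathcal D$, and the reduced resolvent at $E_n$ maps $\mathcal D$ to itself. This follows from the method of Combes and Thomas \cite{CT}.
\item[(K3)] $E_n=E_{n-1}$ for $n\ge2N+M$ (Lieb \cite{Lieb}).
\item[(K4)] $E_3=E_2$ for a single nucleus of charge $2$ (Liang \cite[Theorem 1.1]{Liang}).
\end{enumerate}
The preprint \cite{Liang} reports that Shelley, Yang and Tartakovsky obtained similar results independently. We need (K4) only for Theorem \ref{small} and its corollary.

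If $\sum_j\chi_j^2=1$ is a smooth partition of unity on $\R^3$, and $a$ assigns an index $a(i)$ to each electron, we put $J_a=\prod_i\chi_{a(i)}(x_i)$. For the operators $H$ considered here, the IMS formula reads
\begin{equation}\label{IMS}
\la\Psi,H\Psi\ra=\sum_a\Big\la J_a\Psi,\Big(H-\sum_iw(x_i)\Big)J_a\Psi\Big\ra,\qquad w=\sum_j|\nabla\chi_j|^2 .
\end{equation}
If $\Psi$ is antisymmetric, then $J_a\Psi$ is antisymmetric in the electrons that share an index.

\subsection{Approximate eigenfunctions}
Let $H^0$ be the operator $H_N-E_N$ of a neutral molecule, or the sum of two such operators in separate variables. Let $P$ be the projection onto its kernel, $d$ the rank of $P$, and $R$ the reduced resolvent. Let $V_3,V_4,\dots$ be real polynomials, symmetric in the electrons of each molecule. Following Bloch \cite{Bl}, we define maps on $\operatorname{Ran}P$ by $U_0=P$, $U_1=U_2=0$ and
\[
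A_n=\sum_{j=3}^nPV_jU_{n-j},\qquad U_n=R\sum_{j=3}^n(U_{n-j}A_j-V_jU_{n-j})\qquad(n\ge3).
\]
The $U_n$ take values in $\mathcal D$, and as formal power series
\begin{equation}\label{bloch}
\Big(H^0+\sum t^nV_n\Big)\sum t^nU_n=\Big(\sum t^nU_n\Big)\Big(\sum t^nA_n\Big).
\end{equation}

\begin{Lemma}\label{pert}
For small $t>0$ let $H^t$ be self-adjoint operators, and let $\iota_t$ be uniformly bounded linear maps which send $\mathcal D$ into the domain of $H^t$. Assume that

(i) for all $f,f'\in\mathcal D$ and all $m$,
\[
\la\iota_tf,\iota_tf'\ra=\la f,f'\ra+\cO(t^\infty),\qquad H^t\iota_tf=\iota_t\Big(H^0+\sum_{n=3}^mt^nV_n\Big)f+\cO(t^{m+1});
\]

(ii) $H^t\ge c-Q_t$, with a fixed $c>0$ and operators $Q_t$ of rank at most $d$.

\noindent Then $\inf\sigma(H^t)$ is an eigenvalue with an asymptotic expansion in powers of $t$. Up to $\cO(t^6)$ it is the lowest eigenvalue of $P(t^3V_3+t^4V_4+t^5V_5)P$ on $\operatorname{Ran}P$. If $\operatorname{Ran}P$ is spanned by one vector $\Omega$, the ground state is unique and equals $\iota_t\varphi/\|\varphi\|+\cO(t^{m+1})$ up to a phase, where $\varphi=\sum_{n\le m}t^nU_n\Omega$.
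\end{Lemma}

\begin{proof}
Let $U$ and $A$ be the two series truncated at order $m\geq5$. Put $S=U^*U=1+\cO(t^6)$ and $Y=\iota_tUS^{-1/2}$. By (i) and \eqref{bloch}, $Y^*Y=1+\cO(t^\infty)$ and
\begin{equation}\label{quasi}
H^tY=YB+\cO(t^{m+1})
\end{equation}
with $B=S^{1/2}AS^{-1/2}$. Since $Y^*H^tY$ is Hermitian, \eqref{quasi} stays true when we replace $B$ by its Hermitian part. This matrix is analytic in $t$ and equals $P(t^3V_3+t^4V_4+t^5V_5)P+\cO(t^6)$.

By (ii), the spectral projection $\Pi$ of $H^t$ for $(-\infty,c)$ has rank at most $d$. Moreover $\|\Pi^\perp Y\|\le\|H^tY\|/c\to0$. So for small $t$ the rank is exactly $d$, and $\|Y^*\Psi\|\ge1/2$ for unit vectors $\Psi\in\operatorname{Ran}\Pi$. For a ground state $\Psi$ with eigenvalue $\lambda$, \eqref{quasi} gives $(B-\lambda)Y^*\Psi=\cO(t^{m+1})$. Together with the variational principle this shows that $\lambda=\min\sigma(B)+\cO(t^{m+1})$.

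By Rellich's theorem \cite[Theorem II.6.1]{Kato} the eigenvalues of $B$ are analytic near $t=0$, and one of these branches is the lowest for all small $t>0$. As $m$ is arbitrary, the expansion follows. For $d=1$ we finally have $\Pi^\perp Y=(H^t-B)^{-1}\Pi^\perp(H^t-B)Y=\cO(t^{m+1})$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:asy}

\subsection{The classical problem}
Sending one point to infinity shows that $T_{k+1}\ge T_k$, so $a_k$ increases with $k$. The supremum $T_k$ is attained at distinct points. Indeed, along a maximizing sequence the points stay apart. Suppose that, along a subsequence, $j<k$ of them converge and the others escape. Then $T_k$ is at most the contribution of the $j$ limit points to $F_k$. Adding a distant point $u$ changes this contribution by $(k-j+o(1))/|u|>0$. Adding the missing points one at a time, we exceed $T_k$, which is impossible.

\subsection{The lower bound}
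We apply \eqref{IMS} with two functions, supported in $|x|\le r/3$ and in $|x|\ge r/4$, such that $w\le Cr^{-2}$. We call the electrons near and far accordingly. Suppose that $x_1,\dots,x_k$ are the far ones, and write $x_i=(r-z_i)v+u_i$ with $u_i\perp v$. Let $\nu'$ be the charge distribution of the near electrons and the nuclei. Its total mass is $-k$. With $G(x,y)=|x-y|^{-1}-\beta|x-\tilde y|^{-1}$ we have
\begin{gather}\label{split}
H(r,v)=H_{N-k}+\sum_{i\le k}(h_{\beta,i}-\Delta_{u_i})+\mathcal U_k,\\
\mathcal U_k=-\frac\beta2\iint\frac{d\nu'(x)\,d\nu'(y)}{|x-\tilde y|}+\sum_{i\le k}\int G(x_i,y)\,d\nu'(y)+\sum_{i<j\le k}G(x_i,x_j).\notag
\end{gather}
In the half--space, $(1-\beta)|x-y|^{-1}\le G(x,y)\le|x-y|^{-1}$. Hence
\begin{equation}\label{crude}
\mathcal U_k\ge-C/r\quad\text{on }\operatorname{supp}J_a.
\end{equation}
Put $\omega=1+\sum_{i\le k}\min(z_i,r)+\sum_{j>k}\min(|x_j|,r)$. We claim that
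\begin{equation}\label{fine}
\mathcal U_k\ge-\frac{a_k}r-\frac{C\omega}{r^2}\quad\text{on }\operatorname{supp}J_a.
\end{equation}
For $\omega>r/10$ this follows from \eqref{crude}. For $\omega\le r/10$, the mean value theorem shows that the first two terms of $\mathcal U_k$ add up to
\begin{equation}\label{two}
-\frac{\beta k^2}{4r}-(1-\beta)\sum_{i\le k}\frac k{\sqrt{r^2+|u_i|^2}}+\cO(\omega r^{-2}).
\end{equation}
The function $\min(|x|^{-1},k^2/r)$ has Lipschitz constant $k^4r^{-2}$, so
\[
G(x_i,x_j)\ge(1-\beta)\min\big(|u_i-u_j|^{-1},k^2/r\big)-C\omega r^{-2}.
\]
If one of these minima equals $k^2/r$, it compensates the whole sum in \eqref{two}. Otherwise we use $F_k(u/r)\le T_k$. This proves \eqref{fine}.

It remains to absorb $\omega$. If $\Pi$ is a projection, $A\ge\Gamma\Pi^\perp$ and $0\le B\le\Gamma/2$, then $B\le2\Pi B\Pi+2\Pi^\perp B\Pi^\perp$, and so $A-B\ge-2\|\Pi B\Pi\|$. We take for $A$ the operators $H_{N-k}-E_{N-k}$ and $h_\beta+\beta^2/64$, and for $B$ the corresponding parts of $C\omega r^{-2}$. Then $\|B\|\le C/r$, and $\|\Pi B\Pi\|\le Cr^{-2}$ by the decay of the ground states. Dropping $-\Delta_{u_i}$, we conclude that for large $r$
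\[
E(r,v)\ge\min_k\Big(\Sigma_k-\frac{a_k}r\Big)-\frac C{r^2}=\Sigma-\frac{a_{k_*}}r-\frac C{r^2}.
\]

\subsection{Proof of part (b)}
Let $k=k_*$, and let $(u_1^*,\dots,u_k^*)$ maximize $F_k$. By (K1), $H_{N-k}$ has a ground state. We multiply it by the orbitals
\[
z_ie^{-\beta z_i/8}\,\chi\big((u_i-ru_i^*)/\ell\big),\qquad i\le k,
\]
with arbitrary spins. Here $\chi\in C_c^\infty(\R^2)$ is fixed and $1\le\ell\le cr$ with a small constant $c$. We then cut off smoothly to $z_i,|x_j|\le r/(20N)$, at a cost $\cO(r^{-\infty})$. The ion and the $k$ orbitals occupy disjoint regions, so antisymmetrization does not change the Rayleigh quotient.

On the support of the product, \eqref{two} holds and $G(x_i,x_j)=(1-\beta)|u_i-u_j|^{-1}+\cO(\omega r^{-2})$. Also $F_k(u/r)=T_k+\cO(\ell^2/r^2)$, because $u^*$ is a critical point. The expectation of $\omega$ is bounded. Thus \eqref{split} gives
\[
E(r,v)\le\Sigma-\frac{a_k}r+C\Big(\frac1{r^2}+\frac1{\ell^2}+(1-\beta)\frac{\ell^2}{r^3}\Big).
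\]
We choose $\ell=r^{3/4}$ if $\beta<1$, and $\ell=cr$ if $\beta=1$. \qed

\begin{Remark}\label{sharp}
For $k_*=1$ we may keep $-\Delta_u$ and \eqref{two} in the lower bound, and use any function of $u$ in the upper bound. This gives
\[
W=-\frac\beta{4r}+\inf\sigma\Big(-\Delta_u-\frac{1-\beta}{\sqrt{r^2+|u|^2}}\Big)+\cO(r^{-2})=-\frac{a_1}r+\frac{\sqrt{2(1-\beta)}}{r^{3/2}}+o(r^{-3/2}).
\]
For $\beta<1$ the last step is the harmonic approximation at a nondegenerate minimum \cite{Si}.
\end{Remark}

\subsection{Proof of part (a)}
We apply Lemma \ref{pert} with $t=1/r$ and $H^t=H(r,v)-E_N$. The map $\iota_t$ cuts off every electron smoothly to $|x|\le r/4$. On that region, the remainder of \eqref{taylor} after the term of order $m$ is bounded by $r^{-m-1}$ times a polynomial. This gives (i).

Let $c>0$ be smaller than the spectral gap of $H_N$ and than all $\Sigma_k-\Sigma_0$, $k\ge1$. Let $J$ be the function $J_a$ for which all electrons are near. By \eqref{IMS}, \eqref{split} and \eqref{crude}, $H^t\ge c-C/r-cJPJ$. This gives (ii). \qed

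\section{A polar molecule with small electron affinity}\label{s:block}

\subsection{Helium}
For integers $q$ let $q_\pm=\max(\pm q,0)$ and
\[
g(q)=\tfrac38\,q_--\tfrac1{16}(q-1)_+ .
\]
This function is nonincreasing, and $g(q+q')\le g(q)+g(q')$. The last inequality is clear for $q,q'>0$. Otherwise it follows from the fact that $g$ has Lipschitz constant $3/8$.

Let $\epsilon_m$ be the energy of $m$ electrons and one nucleus of charge $2$. Then $\epsilon_1=-1$, and the product of two hydrogenic ground states gives $\epsilon_2\le-2+5/8=-11/8$. We have $\epsilon_3=\epsilon_2$ by (K4), $\epsilon_4\ge\epsilon_3-1/16$ by Appendix \ref{s:app}, and $\epsilon_m=\epsilon_4$ for $m\ge4$ by (K3). Hence
\begin{equation}\label{He}
\epsilon_{2+q}-\epsilon_2\ge g(q)\qquad(q\ge-2).
\end{equation}
The aim of this section is the following statement.

\begin{Proposition}\label{block}
Let $0<\eta\le1/128$. There is a configuration of four protons whose $m$-electron energies $e_m$ satisfy
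\begin{equation}\label{blockE}
e_{4+q}-e_4\ge g(q)-\eta\qquad(q\ge-4),
\end{equation}
and whose four-electron ground state is unique and has a nonzero dipole moment.
\end{Proposition}

\subsection{Two distant fragments}
Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis. Take two neutral molecules $A$ and $B$, translate $B$ by $s\mathbf e_3$, and let $E_m(s)$ be the energies of the union. Let $H^0$ be the sum of the two operators $H_N-E_N$, each written in the coordinates of its own fragment. The Coulomb interaction of the neutral fragments, including the constant repulsion between their nuclei, has a multipole series $V=\sum_{n\ge3}s^{-n}V_n$.

Suppose that the kernel of $H^0$ is spanned by a real unit vector $\Omega$. For a polynomial $O$ we define the formal series $\la O\ra_s=\la\varphi,O\varphi\ra/\la\varphi,\varphi\ra$, where $\varphi=\sum s^{-n}U_n\Omega$. If $\la\Omega,O\Omega\ra=0$, then
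\begin{equation}\label{RS}
\la O\ra_s=-2\la RO\Omega,V\Omega\ra+\la RV\Omega,ORV\Omega\ra+2\big\la RO\Omega,(V-\la\Omega,V\Omega\ra)RV\Omega\big\ra+\cO(s^{-9}).
\end{equation}
The next lemma is of a standard type, compare \cite{MS}.

\begin{Lemma}\label{frag}
(a) $E_m(s)\to\min_j(E^A_j+E^B_{m-j})$ as $s\to\infty$.

(b) Let $A$ and $B$ be hydrogen atoms, or two-electron molecules for which $j=2$ is the only minimizer in (a) when $m=4$. For large $s$ the neutral union has a unique ground state. For every polynomial $f$ of degree at most two, the expectation of $\sum_if(x_i)$ in this state has the asymptotic series $\la O\ra_s$, where $O$ is the same function written in the coordinates of the fragments.
\end{Lemma}

\begin{proof}
Use \eqref{IMS} with two functions supported in $x\cdot\mathbf e_3\le2s/3$ and in $x\cdot\mathbf e_3\ge s/3$. On the support of each $J_a$, the Hamiltonian is at least the sum of the fragment Hamiltonians minus $C/s$. This gives the lower bound in (a). Products of compactly supported trial functions give the upper bound.

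For (b), let $m$ be the total nuclear charge. For hydrogen atoms we work with symmetric spinless functions, as (K1) permits. The neutral splitting is then also the only minimizer, since two repelling electrons at one proton have energy above $-1/2$. Let $t=1/s$, and let $H^t$ be $H_m$ plus the repulsion between the nuclei of $A$ and those of $B$, minus the two fragment energies. The same localization gives
\[
\la\Psi,H^t\Psi\ra\ge(c-C/s)\|\Psi\|^2-c\sum_{a\ \rm neutral}|\la\Omega_a,J_a\Psi\ra|^2,
\]
where $\Omega_a$ is $\Omega$ with the electrons distributed according to $a$. By the permutation symmetry of $\Psi$ all terms of the sum are equal, so the sum is a form of rank one. Let $\iota_t$ cut off each electron to a ball of radius $s/4$ about its fragment and then symmetrize or antisymmetrize, with the natural normalization. Different distributions of the electrons have disjoint supports. So Lemma \ref{pert} applies with $d=1$, and it approximates the ground state $\Psi$ in norm to every order in $1/s$.

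To pass to expectations it suffices to show that $\||x_1|^2\Psi\|\le Cs^2$. By (a) and (K1), $E_{m-1}(s)-E_m(s)\ge2c'>0$ for large $s$. For a real function $\theta(x_1)$ supported in $|x_1|\ge2s$ we therefore have
\[
\||\nabla\theta|\Psi\|^2=\la\theta\Psi,(H_m-E_m)\theta\Psi\ra\ge(E_{m-1}-E_m-C/s)\|\theta\Psi\|^2\ge c'\|\theta\Psi\|^2 .
\]
Taking first $\theta=(|x_1|-2s)_+$ and then its square gives the claim.
\end{proof}

\subsection{The quadrupole moment of the hydrogen molecule}
In this subsection subscripts on $x,y\in\R^3$ denote components. Let $p_l(x)=|x|^lP_l(x_3/|x|)$, where $P_l$ is the Legendre polynomial. For two protons at distance $\delta$ on the third axis, let $\bar\nu$ be the mean charge distribution in the neutral ground state, and let $\Theta(\delta)=\int p_2\,d\bar\nu$. The total charge and the dipole moment vanish, so $\Theta$ does not depend on the origin.

Moments induced by dispersion forces are known in quantum chemistry \cite{HE,BW}. Two such contributions enter $\Theta$ with opposite signs, and we have to show that they do not cancel.

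\begin{Lemma}\label{quad}
The zeros of $\Theta$ in $(0,\infty)$ are isolated.
\end{Lemma}

\begin{proof}
After the scaling $x\to\delta x$ the Hamiltonian becomes $\delta^{-2}(-\Delta+\delta\mathcal V)$, with a fixed Coulomb potential $\mathcal V$. This is an analytic family of type (A), and its lowest eigenvalue is simple and isolated for all $\delta>0$. Near any given $\delta$, conjugation with a sufficiently weak exponential weight preserves the analyticity and this isolated eigenvalue \cite{CT}. So the ground state is analytic with values in a weighted $L^2$ space, and $\Theta$ is real analytic. It remains to show that $\Theta(s)\ne0$ for large $s$.

Put the protons at $0$ and $s\mathbf e_3$, and the electrons at $x$ and $s\mathbf e_3+y$. Then $\Omega=\zeta(x)\zeta(y)$, with $\zeta$ proportional to $e^{-|x|/2}$, and $H^0=h_x+h_y$ with $h=-\Delta-|x|^{-1}+\frac14$. Moreover $V_{l+1}=p_l(x-y)-p_l(x)-p_l(-y)$. In particular
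\[
V_3=-y\cdot\nabla p_2(x),\qquad V_4=V_4'+x\cdot\nabla p_3(y),\qquad V_4'=-y\cdot\nabla p_3(x).
\]
Lemma \ref{frag} and the symmetry $(x,y)\to(-y,-x)$ give
\begin{equation}\label{Theta}
\Theta(s)\sim\la p_2(x)+p_2(y)+2sy_3\ra_s=2\la p_2(x)\ra_s-2s\la x_3\ra_s .
\end{equation}

For a harmonic polynomial $p$, homogeneous of degree $l\ge1$, direct differentiation as in \cite{DL} gives
\[
h(p\zeta)=\frac l{|x|}\,p\zeta,\qquad h(w_lp\zeta)=p\zeta,\qquad w_l=\frac{|x|}{l+1}+\frac2l .
\]
Thus $Rp_l(x)\Omega=w_lp_l(x)\Omega$, and $w_2\le w_1$. The functions $V_3$ and $V_4'$ have angular momenta $(1,1)$ and $(2,1)$ in $(x,y)$. In these sectors $H^0$ acts on the radial factor as a strictly positive Schr\"odinger operator, whose inverse preserves positivity. Hence
\[
RV_3\Omega=fV_3\Omega,\qquad RV_4'\Omega=f'V_4'\Omega,
\]
where $f,f'\ge0$ are functions of $|x|$ and $|y|$, and $f\not\equiv0$. For the same reason $f\le w_1$, because $H^0\big((w_1-f)V_3\Omega\big)=|y|^{-1}w_1V_3\Omega$.

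We now use \eqref{RS} for $O=p_2(x)$ and $O=x_3$. Each $V_n$ has zero spherical mean in $y$, so the first term of \eqref{RS} and $\la\Omega,V\Omega\ra$ vanish. For $O=x_3$, the term of order $s^{-6}$ vanishes by parity in $x$. At order $s^{-7}$ only the part $V_4'$ of $V_4$ contributes, by parity in $y$. Since
\[
|\nabla p_2|^2=2|x|^2+2p_2,\qquad\nabla p_2\cdot\nabla p_3=6x_3^3,
\]
the angular means of $p_2V_3^2$ and of $x_3V_3V_4'$ are $\frac2{15}|x|^4|y|^2$ and $\frac6{15}|x|^4|y|^2$. With $d\mu=\frac2{15}|x|^4|y|^2\Omega^2\,dx\,dy$ we obtain
\begin{align*}
\la p_2(x)\ra_s&=s^{-6}\int(f^2+2w_2f)\,d\mu+\cO(s^{-7}),\\
\la x_3\ra_s&=6s^{-7}\int(ff'+w_1f'+w_1f)\,d\mu+\cO(s^{-8}).
\end{align*}
As $f^2+2w_2f\le3w_1f$, formula \eqref{Theta} yields $\lim_{s\to\infty}s^6\Theta(s)\le(6-12)\int w_1f\,d\mu<0$.
\end{proof}

\subsection{Proof of Proposition \ref{block}}
Let $E_m^\delta$ be the energies for two protons at distance $\delta$. By Hardy's inequality, $\big||x-y|^{-1}-|x|^{-1}\big|\le4|y|(-\Delta_x)$. Hence $E_m^\delta\to\epsilon_m$ as $\delta\to0$, and the convergence is uniform in $m$ by (K3). By \eqref{He} and Lemma \ref{quad} we can fix $\delta$ such that $\Theta=\Theta(\delta)\ne0$ and
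\[
E^\delta_{2+q}-E_2^\delta\ge g(q)-\eta/4\qquad(q\ge-2).
\]
Let $A$ be this molecule centered at $0$ with axis $\mathbf e_3$, and let $B$ be a copy centered at $s\mathbf e_3$ with axis $\mathbf e_1$. Since $g(q)+g(-q)\ge5|q|/16$, Lemma \ref{frag}(b) applies. Lemma \ref{frag}(a) and the subadditivity of $g$ give \eqref{blockE} for large $s$. Here only finitely many $q$ have to be checked, by (K3) and the monotonicity of $g$.

Let $\psi_A,\psi_B$ be the ground states of the fragments, $R_A,R_B$ their reduced resolvents, and $d_A,d_B$ the third components of their dipole operators. Both have zero expectation in $\Omega=\psi_A\otimes\psi_B$. The polarizability $\alpha_A=2\la d_A\psi_A,R_Ad_A\psi_A\ra$ is positive, and so is $\alpha_B$.

In \eqref{RS} all terms but the first are $\cO(s^{-6})$. Since $Rd_B\Omega=\psi_A\otimes R_Bd_B\psi_B$, the first term for $O=d_B$ involves only the mean potential of $A$. The leading multipole of a fragment is $\Theta P_2(\cos\vartheta)|x|^{-3}$, with $x$ measured from its center and $\vartheta$ from its axis. The gradient of this potential of $A$ at the center of $B$ is $-3\Theta s^{-4}\mathbf e_3$. That of $B$ at the center of $A$ is $-\frac32\Theta s^{-4}\mathbf e_3$. Therefore
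\[
\la d_A+d_B\ra_s=3\Theta\big(\alpha_B+\tfrac12\alpha_A\big)s^{-4}+\cO(s^{-5}),
\]
and the dipole moment is not zero for large $s$. \qed

\section{Proof of Theorem \ref{small}}\label{s:ex}

Fix $0<\eta<\min(\varepsilon/4,1/128)$ and a molecule as in Proposition \ref{block}, which we call the block. Let $p>0$ be the length of its dipole moment and $\Gamma>0$ the spectral gap above $e_4$. The construction has two integer parameters. We first choose $K$ large and then let $k_0\to\infty$. Constants $C$ may depend on the block, but not on $K$ or $k_0$. Terms $o(1)$ tend to zero as $k_0\to\infty$ at fixed $K$, uniformly in all other variables.

\subsection{The positions of the nuclei}
Define $\gamma$ by $\gamma\sum_{k=k_0}^{Kk_0}k^{-1}=\frac14$, so that $\log K\le(4\gamma)^{-1}\le1+\log K$. For $k_0\le k\le Kk_0$ let
\[
\rho_k=4^k,\qquad d_k^3=\frac{4\pi p\,k\rho_k}\gamma,\qquad S_k=\{\xi\in d_k\mathbb Z^3:\rho_k\le|\xi|\le2\rho_k\}.
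\]
Let $\xi_1,\dots,\xi_n$ be the points of all these shells, and let $\xi_0=0$. We put one proton at $\xi_0$. At each $\xi_j$, $j\ge1$, we put a copy of the block, rotated so that its dipole moment is $-p\,\xi_j/|\xi_j|$. The total nuclear charge is $N=4n+1$. (The position of the origin does not affect the energies $E_m$.)

Put $L=d_{k_0}$ and $\ell=L^{1/4}$. For large $k_0$ the points $\xi_j$ have mutual distances at least $L$, and $\max_kd_k/\rho_k=o(1)$. At fixed $K$ there are $\cO(\log L)$ shells, and $n$ is bounded by a power of $L$. We call the balls $B_j=B(\xi_j,\ell)$, $0\le j\le n$, the cells.

For $j\ge1$ let $\psi_j$ be the ground state of the $j$th block, cut off smoothly to $B(\xi_j,\ell/2)$ and normalized. This changes it by $\cO(L^{-\infty})$ in $\mathcal D$. Let $\bar\nu_j$ be its mean charge distribution, including the protons.

Let $\varrho$ be a fixed smooth radial probability density, rescaled to have support in $B(0,L/8)$. We set
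\[
G_L=\varrho*|\cdot|^{-1}*\varrho,\qquad D(\sigma,\tau)=\iint G_L(x-y)\,d\sigma(x)\,d\tau(y).
\]
Then $0\le G_L\le\min(|x|^{-1},C/L)$ and $|\nabla G_L|\le CL^{-2}$. By Newton's theorem, $G_L=|x|^{-1}$ for $|x|\ge L/4$. The mean potential of the blocks is $\phi=\sum_{j\ge1}G_L*\bar\nu_j$. Finally, let $t_{ij}=|\xi_i-\xi_j|^{-3}$ and $\Lambda_j=\sum_{i\ne j}t_{ij}$.

\begin{Lemma}\label{geo}
For large $k_0$ we have $\max_{j\ge0}\Lambda_j\le L^{-2}$ and $\sum_{j\ge1}\Lambda_j^2\le C\gamma^2$. Moreover,
\[
-o(1)\le\phi\le\tfrac14+o(1)\quad\text{on }\R^3,\qquad\phi(0)=\tfrac14+o(1).
\]
\end{Lemma}

\begin{proof}
We have $|S_k|\le C\gamma\rho_k^2/k$. Let $\xi_j\in S_k$. Its own shell contributes at most $Cd_k^{-3}\log\rho_k\le C\gamma/\rho_k$ to $\Lambda_j$. The inner shells and the origin contribute at most $C\rho_k^{-3}(1+\sum_{m<k}|S_m|)$, and the outer shells at most $C\sum_{m>k}|S_m|\rho_m^{-3}$. So $\Lambda_j\le C\gamma/\rho_k$, and likewise $\Lambda_0\le C\gamma/\rho_{k_0}$. The first two claims follow, because $\gamma/\rho_{k_0}=4\pi pk_0L^{-3}$ and $\sum_k|S_k|\rho_k^{-2}\le C$.

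Let $\kappa(x,\xi)=\xi\cdot(\xi-x)/(|\xi||x-\xi|^3)$. The measure $\bar\nu_j$ has mass zero and bounded absolute moments about $\xi_j$. Hence $|G_L*\bar\nu_j|\le CL^{-2}$ everywhere, and
\[
G_L*\bar\nu_j(x)=p\,\kappa(x,\xi_j)+\cO\big(L^{-1}|x-\xi_j|^{-2}\big)\qquad\text{for }|x-\xi_j|\ge L.
\]
By Gauss' law,
\[
\int_{1\le|\xi|\le2}\kappa(x,\xi)\,d\xi=4\pi\Phi(x),\qquad\Phi(x)=\min\big(1,(2-|x|)_+\big).
\]
The points of $S_k$ within distance $2d_k$ of $x$ contribute $\cO(L^{-2})$ to $\phi(x)$. For the other points the remainders add up to $\cO(L^{-1}\gamma/k)$. Their main terms add up to $p\rho_kd_k^{-3}=\gamma/(4\pi k)$ times a Riemann sum, of mesh $d_k/\rho_k$, for the above integral at $x'=x/\rho_k$.

These Riemann sums converge uniformly in $x'$. Indeed, the region $|\xi-x'|\le\theta$ contributes $\cO(\theta)$ to both the sum and the integral, and outside it the integrand is bounded and Lipschitz, uniformly in $x'$. Summing over the shells, we get $\phi(x)=\sum_k(\gamma/k)\Phi(x/\rho_k)+o(1)$, which proves the remaining claims.
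\end{proof}

Let $E_{\rm nuc}$ be the total repulsion between protons in different cells, and put
\[
\bar U=\sum_{1\le i<j\le n}D(\bar\nu_i,\bar\nu_j),\qquad E_*=ne_4+\bar U-\tfrac14-E_{\rm nuc}.
\]
The antisymmetrized product of the $\psi_j$ has energy $ne_4+\bar U-\phi(0)-E_{\rm nuc}+\cO(L^{-\infty})$. Thus
\begin{equation}\label{up}
E_{N-1}\le E_*+o(1).
\end{equation}
In the rest of this section we prove that, if $K$ is large,
\begin{equation}\label{low}
E_{N-1+Q}\ge E_*+\frac{Q_-}{32}-2\eta-C\gamma-o(1)\qquad(-4n\le Q\le1).
\end{equation}
Since $2\eta<\varepsilon/2$ and $\gamma\le(4\log K)^{-1}$, Theorem \ref{small} follows from \eqref{up} and \eqref{low}.

\subsection{Localization in the cells}
Consider $4n+Q$ electrons. We use \eqref{IMS} with functions $\chi_0,\dots,\chi_n,\chi_\infty$ such that $w\le C\ell^{-2}$ and, for $j\le n$, $\chi_j$ is supported in $B_j$ and equals $1$ on $B(\xi_j,\ell/2)$. It suffices to bound each term of \eqref{IMS}, so we fix $a$.

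Let $m_j$ be the number of electrons with index $j$. Let $\nu_j$ be their charge distribution, including the protons of the cell if $j\le n$. For $j\le n$ let $h_j$ be the Hamiltonian of these electrons and protons alone, minus $\sum_{a(i)=j}w(x_i)$.

Between different cells the Coulomb kernel equals $G_L$. For an electron with index $\infty$ we drop the kinetic energy and replace all its interactions by $G_L$. This lowers its repulsions. It changes its attraction by at most $C/\ell$, because it is at distance at least $\ell/4$ from all protons and within $L/4$ of at most four. Therefore, on $\operatorname{supp}J_a$,
\begin{equation}\label{cells}
H_{4n+Q}+E_{\rm nuc}-\sum_iw(x_i)\ge\sum_{j=0}^nh_j+\sum_{0\le i<j\le\infty}D(\nu_i,\nu_j)+\tfrac12D(\nu_\infty,\nu_\infty)-\frac{Cm_\infty}\ell .
\end{equation}

Set $\bar\nu_0=\bar\nu_\infty=0$, $\sigma_j=\nu_j-\bar\nu_j$ and $\phi_j=\phi-G_L*\bar\nu_j$. We write $\sigma(f)=\int f\,d\sigma$. On the cell $B_j$,
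\begin{equation}\label{field}
|\nabla\phi_j|\le C\Lambda_j,\qquad\phi_j=\phi(\xi_j)+o(1).
\end{equation}
Let $\cG=\{1\le j\le n:m_j=4\}$ be the set of neutral blocks. Let $\cG'=\{0,\dots,n\}\setminus\cG$ and $\tau=\sigma_\infty+\sum_{j\in\cG'}\sigma_j$. The right side of \eqref{cells} equals $\bar U+\mathcal A+\mathcal B$, where
\begin{align*}
\mathcal A&=\sum_{j\in\cG}\big(h_j+\sigma_j(\phi_j)+D(\sigma_j,\tau)\big)+\sum_{i<j\in\cG}D(\sigma_i,\sigma_j)+\tfrac12D(\tau,\tau),\\
\mathcal B&=\sum_{j\in\cG'}\big(h_j+\sigma_j(\phi_j)-\tfrac12D(\sigma_j,\sigma_j)\big)+\sigma_\infty(\phi)-Cm_\infty/\ell .
\end{align*}
Completing the square with smeared charges in this way is Onsager's device \cite{On}.

\subsection{The neutral blocks}
\begin{Lemma}\label{neutral}
If $K$ is large, then $\mathcal A\ge|\cG|e_4-C\gamma-o(1)$.
\end{Lemma}

\begin{proof}
We freeze the electrons whose index is not in $\cG$, so that $\tau$ is a fixed measure. For $j\in\cG$ let $P_j$ be the projection onto $\psi_j$ in the variables of the $j$th cell. These projections commute. Let $\cN=\sum_{j\in\cG}P_j^\perp$. Since $w$ vanishes on the support of $\psi_j$, we have $h_j\ge e_4+\frac\Gamma2P_j^\perp-\cO(L^{-\infty})$. Thus
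\begin{equation}\label{n1}
\sum_{j\in\cG}h_j\ge|\cG|e_4+\tfrac\Gamma2\cN-o(1).
\end{equation}

Put $\theta_j=1+\sum_{a(i)=j}|x_i-\xi_j|$, so that $\theta_j\le C\ell$ and $\|\theta_jP_j\|\le C$. Let $f$ be a real function with $|\nabla f|\le b_j$ on $B_j$. The measure $\sigma_j$ has mass zero, so $|\sigma_j(f)|\le Cb_j\theta_j$. Also $P_j\sigma_j(f)P_j=0$, by the definition of $\bar\nu_j$. The Cauchy--Schwarz inequality gives the two bounds
\begin{equation}\label{one}
\sigma_j(f)\ge-\big(\tfrac\Gamma8+C\ell b_j\big)P_j^\perp-Cb_j^2,\qquad\sigma_j(f)\ge-\tfrac\Gamma8P_j^\perp-C\ell^2b_j^2 .
\end{equation}
The first bound, \eqref{field} and Lemma \ref{geo} yield
\begin{equation}\label{n2}
\sum_{j\in\cG}\sigma_j(\phi_j)\ge-\big(\tfrac\Gamma8+o(1)\big)\cN-C\gamma^2.
\end{equation}
We apply the second bound to $f=G_L*\tau$. Here $\nabla f=\varrho*\mathcal E$, where $\mathcal E=\nabla(|\cdot|^{-1}*\varrho*\tau)$ satisfies $\int|\mathcal E|^2=4\pi D(\tau,\tau)$. So we can take $b_j^2=CL^{-3}\int_{B(\xi_j,L/4)}|\mathcal E|^2$. These balls are disjoint and $\ell^2L^{-3}\to0$. Hence
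\begin{equation}\label{n3}
\sum_{j\in\cG}D(\sigma_j,\tau)+\tfrac12D(\tau,\tau)\ge-\tfrac\Gamma8\cN .
\end{equation}

It remains to treat $D_{ij}=D(\sigma_i,\sigma_j)$. We have $|D_{ij}|\le Ct_{ij}\theta_i\theta_j$ and $P_iD_{ij}P_i=P_jD_{ij}P_j=0$. Insert $(P_i+P_i^\perp)(P_j+P_j^\perp)$ on both sides of $D_{ij}$. Every nonzero term contains both $P_i^\perp$ and $P_j^\perp$. In a state $\Psi$, the terms in which these two projections occur on opposite sides contribute at most
\[
C\ell^2\sum_{i\ne j}t_{ij}\|P_i^\perp\Psi\|\|P_j^\perp\Psi\|\le C\ell^2\max_j\Lambda_j\,\la\Psi,\cN\Psi\ra=o(1)\la\Psi,\cN\Psi\ra
\]
in absolute value. The only other terms are $P_i^\perp P_j^\perp D_{ij}P_iP_j$ and its adjoint. They have norm at most $Ct_{ij}$ and change $\cN$ by two. Write $\Psi=\sum\Psi_k$ with $\cN\Psi_k=k\Psi_k$. We have $\sum_{i<j}t_{ij}^2\le C\gamma^2$ and $\sum_{i<j}P_i^\perp P_j^\perp\le\cN^2$. So these terms contribute at most
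\[
C\sum_k\sum_{i<j}t_{ij}\|P_i^\perp P_j^\perp\Psi_{k+2}\|\|\Psi_k\|\le C\gamma\sum_k(k+2)\|\Psi_{k+2}\|\|\Psi_k\|\le C\gamma\la\Psi,(\cN+1)\Psi\ra .
\]
Together with \eqref{n1}, \eqref{n2} and \eqref{n3} this gives
\[
\mathcal A\ge|\cG|e_4+\big(\tfrac\Gamma4-C\gamma-o(1)\big)\cN-C\gamma-o(1).
\]
The coefficient of $\cN$ is positive when $K$ and then $k_0$ are large.
\end{proof}

\subsection{The remaining electrons}
Let $j\in\cG'$ and $m=m_j$. Put $\lambda=e_m$ if $j\ge1$, and $\lambda=-m/4$ if $j=0$. The Hamiltonian of the cell is at least $\lambda$, and $\lambda\le0$. On functions supported in the cell it is also at least $-4m+m(m-1)/(4\ell)$. Averaging these two bounds with weights $1-1/\ell$ and $1/\ell$, we get
\[
h_j\ge\lambda-\frac{Cm}\ell+\frac{m(m-1)}{4\ell^2}.
\]
On the other hand, $D(\sigma_j,\sigma_j)\le C(m+4)^2\ell^{-4}$. Hence
\begin{equation}\label{charged}
h_j-\tfrac12D(\sigma_j,\sigma_j)\ge\lambda-o(1)(m+1).
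\end{equation}

For $1\le j\le n$ let $q_j=m_j-4$. We count the missing and the surplus electrons by
\[
n_-=\sum_{j=1}^n(q_j)_-,\qquad n_+=\sum_{j=1}^n(q_j)_++m_0+m_\infty=n_-+Q .
\]
The measure $\sigma_j$ has mass $q_j$ for $1\le j\le n$, and mass $m_0-1$ for $j=0$. Its total variation is at most $m_j+4$. We now combine \eqref{charged}, \eqref{field}, \eqref{blockE} and Lemma \ref{geo}. Up to errors which add up to at most $(\eta+o(1))(n_++n_-)+o(1)$, the contributions to $\mathcal B$ are bounded below as follows.
\begin{itemize}
\item A block with $q_j<0$ gives $e_4+(\frac38-\frac14)|q_j|$.
\item A block with $q_j>0$ gives $e_4-\frac1{16}(q_j-1)$.
\item The central cell gives $-\frac14m_0+\frac14(m_0-1)=-\frac14$.
\item The electrons with index $\infty$ give $0$.
\end{itemize}
Since $Q\le1$, we have $\sum_j(q_j-1)_+\le(n_+-1)_+\le n_-$ and $n_++n_-\le2n_-+1$. For large $k_0$ it follows that
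\[
\mathcal B-(n-|\cG|)e_4+\frac14\ge\frac{n_-}8-\frac{n_-}{16}-2\eta(2n_-+1)-o(1)\ge\frac{n_-}{32}-2\eta-o(1),
\]
where we used $\eta\le1/128$. Finally $n_-\ge Q_-$, because $n_+\ge0$. Together with \eqref{IMS}, \eqref{cells} and Lemma \ref{neutral}, this proves \eqref{low}, and hence Theorem \ref{small}. \qed

\appendix
\section{A helium nucleus with four electrons}\label{s:app}

We prove that $\epsilon_3-\epsilon_4\le1/16$. The argument combines the multiplier $|x|$ of Benguria and Lieb, see \cite{Lieb}, with the Pauli principle.

We may assume that $\epsilon_3-\epsilon_4=\kappa^2$ with $\kappa>0$. By (K1) and (K2) there is then a normalized four-electron ground state $\Psi\in\mathcal D$. We take the real part of $\la|x_1|\Psi,(H_4-\epsilon_4)\Psi\ra=0$. The last three electrons have energy at least $\epsilon_3$. By symmetry and the triangle inequality, the expectation of $|x_1|/|x_1-x_j|$ is at least $1/2$. Hence
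\begin{equation}\label{A1}
\operatorname{Re}\la|x_1|\Psi,(-\Delta_{x_1}+\kappa^2)\Psi\ra\le2-\tfrac32=\tfrac12 .
\end{equation}

For $f=|x|^{-1}u(|x|)Y_{lm}$ we have $\|f\|^2=\int_0^\infty|u|^2d\rho$. With $\mu^2=l(l+1)$, $\mu\geq0$, integration by parts gives
\begin{align*}
\operatorname{Re}\la|x|f,(-\Delta+\kappa^2)f\ra&=\int_0^\infty\Big(|u'|^2+\frac{\mu^2}{\rho^2}|u|^2+\kappa^2|u|^2\Big)\rho\,d\rho\\
&=\int_0^\infty\Big|u'+\Big(\kappa-\frac\mu\rho\Big)u\Big|^2\rho\,d\rho+(2\mu+1)\kappa\|f\|^2 .
\end{align*}
For $l\ge1$ this is at least $3\kappa\|f\|^2$. For $l=0$ the form is diagonal in the Laguerre basis $e^{-\kappa\rho}L_j(2\kappa\rho)$, with eigenvalues $(2j+1)\kappa$, $j\ge0$. So the whole form is at least $\kappa(3-2\Pi)$, where $\Pi$ projects onto the single spatial orbital $e^{-\kappa|x|}/|x|$.

At most two of the four electrons can occupy this orbital, so $\la\Psi,\Pi_{x_1}\Psi\ra\le1/2$. Now \eqref{A1} gives $2\kappa\le1/2$, that is, $\kappa^2\le1/16$. \qed

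\end{document}
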